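\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\res}{res}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Domains in an elliptic complex of cone operators]{Domains in an elliptic complex of cone operators: a short proof}
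\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic complex of first order cone operators, Krainer and Mendoza identified the quotient of the maximal by the minimal domain in each degree with a sum of cohomology spaces of the indicial complex. The hard step is a duality theorem for these spaces. We obtain the duality from the Hodge theorem on the boundary, applied to the elliptic complex formed by the singular sections of bounded logarithmic degree. No reduction to finite dimensions and no induction are needed. This gives a short, self-contained proof of the full theorem, in which the Green pairing appears as a Wronskian.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a compact manifold with boundary $\Z$, thought of as the resolution of a space with conical points, and let $x\ge0$ be a defining function for $\Z$. Fix a collar $[0,c)\times\Z$ with first coordinate $x$, and identify vector bundles over it with pull-backs from $\Z$. A first order differential operator on $\M$ is a $b$-operator \cite{Melrose}, written $P\in\Diff^1_b$, if on the collar
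\[
P=\Lambda(x)\,xD_x+T(x),\qquad D_x=-i\partial_x,
\]
with bundle maps $\Lambda(x)$ and first order operators $T(x)$ on $\Z$ that are smooth up to $x=0$. Freezing coefficients gives the operator
\[
P^{(0)}=\Lambda\,xD_x+T,\qquad \Lambda=\Lambda(0),\quad T=T(0),
\]
on $(0,\infty)\times\Z$. The \emph{symbols} of $P$ are its usual principal symbol over the interior $\mathring\M$ and the symbol $\xi\Lambda+\sym(T)(\eta)$ of $P^{(0)}$, where $(\xi,\eta)\in\R\times T^*\Z$. We call $P$, or $P^{(0)}$, elliptic if its symbols are invertible at nonzero covectors.

Consider a complex of cone operators $A_q=x^{-1}P_q$, $P_q\in\Diff^1_b$,
\begin{equation}\label{Complex}
0\to C_c^\infty(\mathring\M;E^0)\xrightarrow{A_0}C_c^\infty(\mathring\M;E^1)\to\cdots\xrightarrow{A_{m-1}}C_c^\infty(\mathring\M;E^m)\to0,
\end{equation}
extended by zero to all degrees. We assume it to be $c$-elliptic: the symbols of the $P_q$ form exact sequences at nonzero covectors. Choose Hermitian metrics on the $E^q$, a density $\mathfrak m_b$ such that $x\mathfrak m_b$ is smooth and positive on $\M$, and a weight $\gamma\in\R$. Let $L^2_b$ be the $L^2$ space for $\mathfrak m_b$, and let
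\[
L=x^{-\gamma}L^2_b,
\]
with inner product $\langle\cdot,\cdot\rangle$; bundles are omitted from the notation. The maximal domain $\cD^q_{\max}=\{u\in L:A_qu\in L\}$ carries the graph inner product, and
\[
\cD^q_{\max}=\cD^q_{\min}\oplus\cE^q,
\]
where $\cD^q_{\min}$ is the closure of $C_c^\infty(\mathring\M;E^q)$ and $\cE^q$ is its orthogonal complement. An ideal boundary condition \cite{BL,Cheeger} is a choice of closed extensions of the $A_q$ that again form a complex, so it is specified by subspaces of the $\cE^q$. These spaces were determined by Krainer and Mendoza \cite{KM}. Our aim is a simpler proof of their result, which we now state.

For $\sigma_0\in\C$ let $\cS^q_{\sigma_0}$ be the space of finite sums
\begin{equation}\label{Coefficients}
u=x^{i\sigma_0}\sum_{k\ge0}\frac{(i\log x)^k}{k!}\,u_k,\qquad u_k\in C^\infty(\Z;E^q).
\end{equation}
The operators $A^{(0)}_q=x^{-1}P^{(0)}_q=x^{-1}(\Lambda_q\,xD_x+T_q)$ form a complex, as one sees by freezing coefficients in $x^2A_{q+1}A_q=0$. Denote by $\cH^q_{\sigma_0}(A)$ the cohomology at the middle of
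\[
\cS^{q-1}_{\sigma_0-i}\xrightarrow{A^{(0)}_{q-1}}\cS^q_{\sigma_0}\xrightarrow{A^{(0)}_q}\cS^{q+1}_{\sigma_0+i}.
\]
The words \emph{closed} and \emph{exact}, applied to sections, refer to this complex. Let
\[
\Sigma=\{\sigma\in\C:\gamma-1<\Im\sigma<\gamma\},
\]
and let $\omega\in C_c^\infty([0,c))$ be a function of $x$ that equals $1$ near $0$.

\begin{theorem}\label{ThmA}
The spaces $\cH^q_{\sigma_0}(A)$ are finite-dimensional, and in any strip $|\Im\sigma_0|\le\beta$ only finitely many of them are nonzero. Multiplication of closed sections by $\omega$ induces an isomorphism, independent of $\omega$,
\[
J:\bigoplus_{\sigma_0\in\Sigma}\cH^q_{\sigma_0}(A)\longrightarrow\cD^q_{\max}/\cD^q_{\min}\cong\cE^q.
\]
\end{theorem}

The formal adjoints $A_q^\star$ with respect to $L$ also form a $c$-elliptic complex. Call $v\in\cS^{q+1}_{\sigma_1}$ \emph{coclosed} if $A_q^{\star(0)}v=0$, and let $\cH^{q+1}_{\sigma_1}(A^\star)$ be the corresponding cohomology. The maximal domains of $A_q$ and $A_q^\star$ are related by the Green pairing
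\[
[u,v]=\langle A_qu,v\rangle-\langle u,A_q^\star v\rangle.
\]
For $u\in\cS^q_{\sigma_0}$ and $v\in\cS^{q+1}_{\sigma_1}$, written as in \eqref{Coefficients}, define the Wronskian
\[
W(u,v)=i\langle\Lambda_qu_0,v_0\rangle_\Z.
\]
Here $u_0$ and $v_0$ are the values at $x=1$, and $\langle\cdot,\cdot\rangle_\Z$ is the $L^2$ product for the density $\mathfrak m_\Z$ such that $x\mathfrak m_b=|dx|\,\mathfrak m_\Z$ at $x=0$. Put $\sigma^\star=\overline\sigma+i(2\gamma-1)$.

\begin{theorem}\label{ThmB}
Let $\sigma_0,\sigma_1\in\Sigma$, let $u\in\cS^q_{\sigma_0}$ be closed, and let $v\in\cS^{q+1}_{\sigma_1}$ be coclosed. Then $[\omega u,\omega v]=W(u,v)$, and this number is zero unless $\sigma_1=\sigma_0^\star$.
\end{theorem}

\begin{theorem}\label{ThmC}
For every $\sigma_0\in\C$, the Wronskian induces a nonsingular pairing
\[
\cH^q_{\sigma_0}(A)\times\cH^{q+1}_{\sigma_0^\star}(A^\star)\to\C.
\]
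\end{theorem}

These statements contain Theorems 1.5--1.7 of \cite{KM}. The difficulty lies in Theorem~\ref{ThmC}. In \cite{KM} the pairing is transferred to meromorphic germs, and a computation shows that it descends to cohomology. The indicial complex is then replaced, by means of pseudodifferential projections and Schur complements, with a homotopy equivalent family of finite-dimensional complexes having the same pairing. Finally, an induction on the dimension of the cohomology alternates this reduction with division by the spectral parameter.

We argue directly instead. The operator $\theta=xD_x-\sigma_0$ lowers the power of the logarithm in \eqref{Coefficients}. For a closed $u\in\cS^q_{\sigma_0}$ we show that
\begin{align*}
u\text{ is exact}&\iff\text{for every $N$ there is a closed $U\in\cS^q_{\sigma_0}$ with }\theta^NU=u\\
&\iff W(u,v)=0\text{ for every coclosed }v\in\cS^{q+1}_{\sigma_0^\star}.
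\end{align*}
The first equivalence holds because the cohomology is finite-dimensional. As for the second, finding $U$ means choosing $N$ constants of integration, which are sections over $\Z$. They have to solve an equation in an elliptic complex on the closed manifold $\Z$, and the solvability condition given by the Hodge theorem is precisely the vanishing of the Wronskians. This proves at the same time that the pairing is well defined and that it is nonsingular.

Section~\ref{Prelim} states the two classical theorems that we quote, both about closed manifolds, and derives what is needed about a single elliptic operator. No result of \cite{KM} is assumed. Section~\ref{Spaces} proves Theorem~\ref{ThmB} and, granted Theorem~\ref{ThmC}, that $J$ is an isomorphism. Section~\ref{Indicial}, which is independent of Section~\ref{Spaces}, proves the finiteness assertions and Theorem~\ref{ThmC}. In Section~\ref{Minimal} we also recover the regularity theorem of \cite{KM} for $\cD^q_{\min}$.

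\medskip
The closest earlier work is \cite{KM}, and we know of no other proof of these theorems for general complexes. We keep its overall plan, in which $J$ is onto by elliptic regularity and injective by duality. Lemma~\ref{Cutoff} and Propositions~\ref{Structure} and~\ref{Finite} are streamlined versions of arguments found there, and $\theta$ corresponds to the nilpotent map that drives the induction there. What is new is the proof of the duality through Lemma~\ref{Prolongation}, together with the use of the Wronskian in place of the residue pairing.

For a single elliptic operator, the expansions go back to Kondrat'ev \cite{Kondratiev}, the closed extensions were described by Lesch \cite{Lesch}, and the Green pairing was analyzed by Gil and Mendoza \cite{GM} and by Witt \cite{Witt}. The equation satisfied by the elements of $\cE^q$ is taken from \cite{GKM}, and Krainer \cite{Krainer} organizes extension theory around the generator $xD_x$. The coefficients of a closed section form, in reverse order, a Jordan chain in the sense of Keldysh \cite{Keldysh}, and testing whether a chain can be prolonged by the Fredholm alternative is a classical idea for operator pencils. Lemma~\ref{Prolongation} carries it over to complexes. A related duality, in the form of a linking pairing for deformations of the twisted de Rham complex, appears in Farber and Levine \cite{FL}. For a recent use of the quotients $\cD_{\max}/\cD_{\min}$ in the Dolbeault complex of a cone, see \cite{JTY}.

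\section{Preliminaries}\label{Prelim}

Multiplication by $x^{\gamma-1/2}$ is unitary from $x^{-\gamma}L^2_b$ to $x^{-1/2}L^2_b$, and it conjugates \eqref{Complex} into a complex of the same kind with the same symbols. It maps $\cS^q_{\sigma_0}$ to $\cS^q_{\sigma_0-i(\gamma-1/2)}$ and does not change the coefficients $u_k$. We may therefore assume from now on that
\[
\gamma=\tfrac12,\qquad \Sigma=\{|\Im\sigma|<\tfrac12\},\qquad \sigma^\star=\overline\sigma.
\]
Then $A_q^\star=x^{-1}P_q^\star$, where $P_q^\star$ is the formal adjoint in $L^2_b$, so that
\[
A_q^{\star(0)}=x^{-1}(\Lambda_q^\star\,xD_x+T_q^\star)
\]
with adjoints taken for $\langle\cdot,\cdot\rangle_\Z$. Let $E=\bigoplus E^q$ and $A=\bigoplus A_q$. We write $\cS_{\sigma_0}$ for $\bigoplus_q\cS^q_{\sigma_0}$, and $\cS_\Sigma$ and $\cS^q_\Sigma$ for the algebraic direct sums over $\sigma_0\in\Sigma$.

Let $H^k_b$ be the Sobolev space over $L^2_b$ defined with $xD_x$ in place of $D_x$, and put
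\[
\cR=\bigcap_{\eps>0}x^{1/2-\eps}H^1_b\subset L.
\]
A first order $b$-operator is continuous from $x^\beta H^{k+1}_b$ to $x^\beta H^k_b$, and $C_c^\infty(\mathring\M)$ is dense in these spaces. Approximation by test sections thus gives
\begin{gather}
x^{1/2}H^1_b\subset\cD^q_{\min},\qquad A_{q-1}\cD^{q-1}_{\min}\subset\cD^q_{\min},\label{InMin}\\
\langle A_qu,v\rangle=\langle u,A_q^\star v\rangle\quad\text{for }u\in x^{\beta}H^1_b,\ v\in x^{-\beta}H^1_b.\label{Parts}
\end{gather}
It also shows that the Green pairing $[u,v]$ vanishes when $u\in\cD^q_{\min}$.

Besides interior elliptic regularity, we use the following two theorems. The first is a consequence of the Hodge decomposition \cite[Chapter IV, \S5]{Wells}. The second combines ellipticity with parameter \cite{AV} and the analytic Fredholm theorem \cite{GS}; see also \cite[Chapter 5]{Melrose}.

\begin{theorem}\label{Hodge}
Let $\delta$ be one of the operators in an elliptic complex of first order differential operators on a closed manifold. A smooth section $f$ equals $\delta y$ for some smooth $y$ if and only if $f$ is orthogonal to all smooth solutions of $\delta^\star z=0$.
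\end{theorem}

\begin{theorem}\label{Pencil}
Let $\Lambda\,xD_x+T$ be elliptic and $\cQ(\sigma)=\sigma\Lambda+T$. Then $\cQ(\sigma)^{-1}:H^k(\Z)\to H^{k+1}(\Z)$ is meromorphic in $\C$ for each $k\ge0$, and its singular Laurent coefficients have finite-dimensional ranges consisting of smooth sections. Each strip $|\Im\sigma|\le\beta$ contains only finitely many poles, and in such a strip
\[
\|\cQ(\sigma)^{-1}f\|_{H^1}+|\sigma|\,\|\cQ(\sigma)^{-1}f\|_{L^2}\le C\|f\|_{L^2}\quad\text{for large }|\Re\sigma|.
\]
\end{theorem}

The rest of this section is standard, and we include the proofs for completeness. For $u$ as in \eqref{Coefficients} let $\tilde u(\sigma)=\sum_k u_k(\sigma-\sigma_0)^{-k-1}$. Then $u=\res_{\sigma_0}(x^{i\sigma}\tilde u)$. With the Mellin transform $\hat g(\sigma)=\int_0^\infty x^{-i\sigma}g\,dx/x$, the function $\widehat{\omega u}-i\tilde u$ extends to an entire function.

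\begin{lemma}\label{Powers}
Let $s$ be a finite sum of nonzero elements of spaces $\cS_{\sigma_j}$ with distinct $\sigma_j$. If $\Im\sigma_j<\mu$ for all $j$, then $\omega s\in x^{-\mu}H^k_b$ for all $k$. Otherwise $\omega s\notin x^{-\mu}L^2_b$.
\end{lemma}

\begin{proof}
The first claim follows from $|x^{i\sigma}|=x^{-\Im\sigma}$. If $\omega s\in x^{-\mu}L^2_b$, then $\widehat{\omega s}$ is holomorphic in $\Im\sigma>\mu$, and by the Cauchy--Schwarz inequality it is $O((\Im\sigma-\mu)^{-1/2})$ as $\Im\sigma\downarrow\mu$. So its poles $\sigma_j$ lie in $\Im\sigma<\mu$.
\end{proof}

\begin{proposition}\label{Single}
\textup{(1)} An elliptic operator $Q^{(0)}=\Lambda\,xD_x+T$ on $E$ maps $\cS_{\sigma_0}$ onto itself with finite-dimensional kernel. In any strip $|\Im\sigma_0|\le\beta$ the kernel is zero for all but finitely many $\sigma_0$.

\textup{(2)} If $Q\in\Diff^1_b(\M;E)$ is elliptic, $u\in L$, and $x^{-1}Qu\in L$, then $u\in\omega\cS_\Sigma+\cR$. In particular, $u\in x^{-1/2+\eps}H^1_b$ for some $\eps>0$.
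\end{proposition}

\begin{proof}
In both parts let $\cQ$ be the family associated with $Q^{(0)}$ in Theorem~\ref{Pencil}.

(1) For meromorphic $F$ we have $Q^{(0)}\res_{\sigma_0}(x^{i\sigma}F)=\res_{\sigma_0}(x^{i\sigma}\cQ F)$. Hence $\res_{\sigma_0}(x^{i\sigma}\cQ^{-1}\tilde u)$ is a preimage of $u$. If $Q^{(0)}u=0$, then $h=\cQ\tilde u$ is holomorphic and $\tilde u=\cQ^{-1}h$. The order of the pole of $\tilde u$ is then at most that of $\cQ^{-1}$ at $\sigma_0$, and the $u_k$ lie in the sum of the ranges of the singular Laurent coefficients. This gives both claims about the kernel.

(2) Interior elliptic estimates hold on the sets $j\le-\log x\le j+1$ with constants independent of $j$. Summing them with weights gives $u\in x^{-1/2}H^1_b$. Since $Q-Q^{(0)}\in x\Diff^1_b$ on the collar, $g=Q^{(0)}(\omega u)$ lies in $x^{1/2}L^2_b$. Thus $\hat g$ is holomorphic in $\Im\sigma>-\frac12$ with values in $L^2(\Z)$, bounded on closed substrips, and square integrable on horizontal lines. Also $\widehat{\omega u}=\cQ^{-1}\hat g$ for $\Im\sigma>\frac12$.

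Apply Mellin inversion on a line $\Im\sigma=a>\frac12$ that is free of poles, and move the line down, as the estimate in Theorem~\ref{Pencil} permits. For all small $\eps>0$,
\[
\omega u=s+\frac1{2\pi}\int_{\Im\sigma=-1/2+\eps}x^{i\sigma}\cQ(\sigma)^{-1}\hat g(\sigma)\,d\sigma.
\]
Here $s$, the contribution of the poles $\sigma_j$ in $-\frac12<\Im\sigma<a$, lies in $\bigoplus\cS_{\sigma_j}$ and is independent of $\eps$. The integral lies in $x^{1/2-\eps}H^1_b$ by the same estimate and Plancherel's theorem. Multiplying by $\omega$ and adding $(1-\omega^2)u$, we get $u-\omega s\in\cR$. Hence $\omega s\in L$, and Lemma~\ref{Powers} gives $s\in\cS_\Sigma$ as well as the last assertion.
\end{proof}

We shall apply this to the sum of the differential of an elliptic complex and its adjoint. Such a sum is elliptic: if $p$ is the differential of an exact sequence of Hermitian vector spaces, then $(p+p^*)^2=pp^*+p^*p$ is invertible.

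\section{The spaces $\cE^q$}\label{Spaces}

We first check that $J$ is well defined. It is then independent of $\omega$, because a change of $\omega$ alters $\omega s$ by a test section.

\begin{lemma}\label{Cutoff}
Let $s\in\cS^q_\Sigma$. Then $A_q(\omega s)-\omega A^{(0)}_qs\in L$, so $\omega s\in\cD^q_{\max}$ if $s$ is closed. If $s$ is exact, then $\omega s\in A_{q-1}\cD^{q-1}_{\min}+x^{1/2}H^1_b\subset\cD^q_{\min}$.
\end{lemma}

\begin{proof}
In every degree,
\[
A_j\omega-\omega A_j^{(0)}=[A_j,\omega]+\omega x^{-1}(P_j-P_j^{(0)})
\]
is a $b$-operator with coefficients supported in the collar. So the first claim follows from Lemma~\ref{Powers}. If $s$ is exact, then $s=A^{(0)}_{q-1}(xt)$ with $t\in\cS^{q-1}_\Sigma$. For the same reasons $w=\omega xt$ and $A_{q-1}w-\omega s$ both lie in $x^{1/2}H^1_b$. Now use \eqref{InMin}.
\end{proof}

An element $e\in\cE^q$ is orthogonal to all test sections in the graph inner product. Therefore, as distributions,
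\begin{equation}\label{EquationForE}
A_q^\star A_qe=-e,\quad\text{and consequently}\quad A_{q-1}^\star e=0.
\end{equation}
So the next proposition applies to every element of $\cE^q$.

\begin{proposition}\label{Structure}
If $u\in\cD^q_{\max}$ and $A^\star_{q-1}u\in L$, then $u=\omega s+u'$ with $s\in\cS^q_\Sigma$ closed and $u'\in\cR\cap\cD^q_{\min}$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{Single}(2) with $Q=x(A+A^\star)$ and take components of degree $q$. This gives $u=\omega s+u'$ with $s\in\cS^q_\Sigma$ and $u'\in\cR$. By Lemma~\ref{Cutoff},
\[
\omega A_q^{(0)}s\in L-A_qu'\subset x^{-1/2-\eps}L^2_b\quad\text{for every }\eps>0.
\]
The exponents occurring in $A_q^{(0)}s$ have imaginary part greater than $\frac12$, so $A_q^{(0)}s=0$ by Lemma~\ref{Powers}. Hence $\omega s$ and $u'$ belong to $\cD^q_{\max}$.

Let $e\in\cE^q$. Then $A_qe\in L$ and $(A+A^\star)A_qe=-e\in L$, so Proposition~\ref{Single}(2) gives $A_qe\in x^{-1/2+\eps}H^1_b$ for some $\eps>0$. Since $u'\in x^{1/2-\eps}H^1_b$, formulas \eqref{Parts} and \eqref{EquationForE} yield $\langle A_qu',A_qe\rangle=-\langle u',e\rangle$. Thus $u'$ is orthogonal to $\cE^q$ in $\cD^q_{\max}$, which means that $u'\in\cD^q_{\min}$.
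\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
By Lemma~\ref{Cutoff}, applied to both complexes, $[\omega u,\omega v]$ is defined. Let $f(x)=\langle\Lambda_qu(x),v(x)\rangle_\Z$. The equations for $u$ and $v$ give
\[
xD_xf=\langle\Lambda_q\,xD_xu,v\rangle_\Z-\langle u,\Lambda_q^\star\,xD_xv\rangle_\Z
=-\langle T_qu,v\rangle_\Z+\langle u,T_q^\star v\rangle_\Z=0.
\]
So $if(x)=if(1)=W(u,v)$ for all $x$. But $f$ is $x^{i(\sigma_0-\overline\sigma_1)}$ times a polynomial in $\log x$, so this constant is zero unless $\sigma_1=\overline\sigma_0$.

Next, $[\omega u,\omega v]$ is the limit as $r\to0$ of the same integrals taken over $\{x\ge r\}$. We have $A_q=\Lambda_q(x)D_x+x^{-1}T_q(x)$, and the density in the inner product of $L$ is the smooth density $x\mathfrak m_b$. For small $r$, integration by parts therefore leaves only the boundary term $i\langle\Lambda_q(r)u(r),v(r)\rangle$, formed with the metric and the density on $\{x=r\}$. Replacing $\Lambda_q(r)$, the metric, and the density by their values at $x=0$ turns this term into $if(r)=W(u,v)$. The error is $O(r^{1-\Im\sigma_0-\Im\sigma_1}|\log r|^n)$ for some $n$, which tends to zero.
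\end{proof}

\begin{proof}[Proof that $J$ is an isomorphism, granted Theorem~\ref{ThmC}]
Surjectivity follows from \eqref{EquationForE} and Proposition~\ref{Structure}. Suppose that $s\in\cS^q_\Sigma$ is closed and $\omega s\in\cD^q_{\min}$. Let $u\in\cS^q_{\sigma_0}$ be one of the components of $s$, all of which are closed. For every coclosed $v\in\cS^{q+1}_{\overline\sigma_0}$, Theorem~\ref{ThmB} gives $W(u,v)=[\omega s,\omega v]=0$. By Theorem~\ref{ThmC}, $u$ is exact. So $J$ is injective.
\end{proof}

\section{Indicial complex and duality}\label{Indicial}

Fix $q$. To keep the exponent from changing with the degree, put
\[
d_j=x^{j-q+1}A_j^{(0)}x^{q-j}=\Lambda_j\bigl(xD_x+i(j-q)\bigr)+T_j,\qquad d=\bigoplus_jd_j.
\]
Then $d^2=0$, and $d$ preserves each $\cS_{\sigma_0}$. Since $d_q=xA_q^{(0)}$ and $d_{q-1}=A_{q-1}^{(0)}x$, the cohomology of $(\cS_{\sigma_0},d)$ in degree $q$ is $\cH^q_{\sigma_0}(A)$. The formal adjoint $d^\star$ for the density $x^{-1}|dx|\,\mathfrak m_\Z$ also has square zero and preserves each $\cS_{\sigma_0}$.

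\begin{proposition}\label{Finite}
The space $\cH^q_{\sigma_0}(A)$ is finite-dimensional. In any strip $|\Im\sigma_0|\le\beta$ it is zero for all but finitely many $\sigma_0$.
\end{proposition}

\begin{proof}
The operator $d+d^\star$ is elliptic. By Proposition~\ref{Single}(1), a closed $u\in\cS^q_{\sigma_0}$ can be written as $dw+d^\star w$ with $w\in\cS_{\sigma_0}$. Then $h=u-dw=d^\star w$ is annihilated by $d$ and by $d^\star$. So every class is represented by the component of degree $q$ of an element of $\ker(d+d^\star)\cap\cS_{\sigma_0}$, and Proposition~\ref{Single}(1) gives both assertions.
\end{proof}

Now fix $\sigma_0\in\C$ as well. The operator $\theta=xD_x-\sigma_0$ commutes with $d$, and it shifts the coefficients in \eqref{Coefficients}: $(\theta u)_k=u_{k+1}$. In particular it is surjective on each $\cS^j_{\sigma_0}$, and every element is annihilated by a power of $\theta$. Call $u\in\cS^q_{\sigma_0}$ \emph{$N$-divisible} if $u=\theta^NU$ for some closed $U\in\cS^q_{\sigma_0}$.

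\begin{lemma}\label{Divisible}
An element of $\cS^q_{\sigma_0}$ is exact if and only if it is $N$-divisible for all $N\ge1$.
\end{lemma}

\begin{proof}
If $u=d_{q-1}w$, write $w=\theta^Nw'$ and take $U=d_{q-1}w'$. Conversely, by Proposition~\ref{Finite} some power $\theta^N$ annihilates representatives of a basis of $\cH^q_{\sigma_0}(A)$. This power maps every closed element to an exact one.
\end{proof}

\begin{lemma}\label{Prolongation}
A closed $u\in\cS^q_{\sigma_0}$ is $N$-divisible if and only if $W(u,v)=0$ for all coclosed $v\in\cS^{q+1}_{\overline\sigma_0}$ of degree less than $N$ in $\log x$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_q$ and $B=\sigma_0\Lambda+T_q$. In terms of coefficients, the conditions that $u$ be closed and that $v$ be coclosed read
\begin{equation}\label{Chains}
Bu_k+\Lambda u_{k+1}=0,\qquad B^\star v_k+\Lambda^\star v_{k+1}=0\qquad(k\ge0).
\end{equation}
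The solutions of $\theta^NU=u$ have the coefficients $(y_0,\dots,y_{N-1},u_0,u_1,\dots)$, with arbitrary smooth $y_k$. Since $u$ is closed, such a $U$ is closed exactly when
\begin{equation}\label{System}
\delta y:=
\begin{bmatrix}
B&\Lambda&&\\
&B&\ddots&\\
&&\ddots&\Lambda\\
&&&B
\end{bmatrix}
\begin{bmatrix}y_0\\ y_1\\ \vdots\\ y_{N-1}\end{bmatrix}
=\begin{bmatrix}0\\ \vdots\\ 0\\ -\Lambda u_0\end{bmatrix}.
\end{equation}
The operator $\delta$ is the differential in degree $q$ of the subcomplex
\[
\ker\theta^N\cong C^\infty(\Z;E)^N
\]
of $(\cS_{\sigma_0},d)$. This subcomplex is a complex of first order differential operators on $\Z$. Its symbol sequence consists of $N$ copies of the sequence of the $\sym(T_j)(\eta)$, which is exact for $\eta\ne0$ by $c$-ellipticity at $\xi=0$. So Theorem~\ref{Hodge} applies: \eqref{System} is solvable if and only if $\langle\Lambda u_0,z_{N-1}\rangle_\Z=0$ for all smooth $z=(z_0,\dots,z_{N-1})$ with $\delta^\star z=0$.

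The equation $\delta^\star z=0$ says that $B^\star z_k+\Lambda^\star z_{k-1}=0$ for $0\le k<N$, where $z_{-1}=0$. Put $v_k=z_{N-1-k}$ for $k<N$, and $v_k=0$ for $k\ge N$. The equation becomes the second condition in \eqref{Chains}, and $i\langle\Lambda u_0,z_{N-1}\rangle_\Z$ becomes $W(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
By Lemmas~\ref{Divisible} and~\ref{Prolongation}, a closed $u\in\cS^q_{\sigma_0}$ has zero class if and only if $W(u,v)=0$ for all coclosed $v\in\cS^{q+1}_{\overline\sigma_0}$. Apply this to the adjoint complex, whose Wronskian is $i\langle\Lambda_q^\star v_0,u_0\rangle_\Z=-\overline{W(u,v)}$. It shows that a coclosed $v$ has zero class if and only if $W(u,v)=0$ for all closed $u$. Hence $W$ descends to cohomology and is nonsingular there.
\end{proof}

With Proposition~\ref{Finite} and Section~\ref{Spaces}, this also completes the proof of Theorem~\ref{ThmA}. The following two remarks are not needed for it. They recover the other forms in which the duality is stated in \cite{KM}.

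\begin{remark}
In \cite[Section 4]{KM} the pairing is defined for every $\sigma_0\in\C$ through the singular parts $i\tilde u$ and $i\tilde v$ of the Mellin transforms, as the integral
\[
\frac1{2\pi}\oint\bigl\langle(\sigma\Lambda_q+T_q)\,i\tilde u(\sigma),\,i\tilde v(\overline\sigma)\bigr\rangle_\Z\,d\sigma
\]
over a positively oriented circle about $\sigma_0$. For closed $u$, \eqref{Chains} shows that $(\sigma\Lambda_q+T_q)\tilde u(\sigma)$ is the constant $\Lambda_qu_0$. So the integral equals $W(u,v)$, and Theorem~\ref{ThmC} says that this pairing is nonsingular.
\end{remark}

\begin{remark}
In \cite[Section 6]{KM} one has any family $\cP_j(\sigma)$ of first order elliptic complexes on $\Z$, holomorphic near a point that we take to be $0$, with principal symbols independent of $\sigma$. The cohomology $\cH^q$ of meromorphic modulo holomorphic germs is assumed finite-dimensional. Suppose that $\cP_qu$ is holomorphic and that $\res_0\langle\cP_q(\sigma)u(\sigma),v(\overline\sigma)\rangle_\Z=0$ whenever $\cP_q(\overline\sigma)^\star v(\sigma)$ is holomorphic. The assertion is that $u$ has zero class, and our argument proves it.

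Indeed, Taylor polynomials modulo $\sigma^N$ form an elliptic complex on $\Z$. The residue identifies the kernel of the adjoint of its $q$th operator with the singular parts $v$ as above that have a pole of order at most $N$. By Theorem~\ref{Hodge} there is a polynomial $y$ with $\cP_q(u-y)=O(\sigma^N)$. Then $\sigma^{-N}(u-y)$ defines a class, so the class of $u$ lies in $\sigma^N\cH^q$. This space is zero for large $N$.
\end{remark}

\section{On the elements of $\cD_{\min}$}\label{Minimal}

The remaining theorem in the introduction of \cite{KM} follows quickly, without the closed range property used there. We state it for general $\gamma$.

\begin{theorem}
$\displaystyle \cD^q_{\min}\subset A_{q-1}\cD^{q-1}_{\min}+\bigcap_{\eps>0}x^{1-\gamma-\eps}H^1_b$.
\end{theorem}

\begin{proof}
As before we may take $\gamma=\frac12$, so that the intersection is $\cR$. Let $u\in\cD^q_{\min}$. Project $(0,u)\in L\oplus L$ orthogonally onto the closed graph of $A_{q-1}$ on $\cD^{q-1}_{\min}$:
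\[
(0,u)=(w,A_{q-1}w)+(-w,r),\qquad w\in\cD^{q-1}_{\min}.
\]
The second summand is orthogonal to the graph, so $A_{q-1}^\star r=w\in L$. Also $r=u-A_{q-1}w\in\cD^q_{\min}$ by \eqref{InMin}. Proposition~\ref{Structure} gives $r=\omega s+r'$ with $s$ closed and $r'\in\cR\cap\cD^q_{\min}$. Thus $\omega s\in\cD^q_{\min}$, and $s$ is exact because $J$ is injective. By Lemma~\ref{Cutoff}, $\omega s$ lies in $A_{q-1}\cD^{q-1}_{\min}+\cR$, and hence so does $u=A_{q-1}w+\omega s+r'$.
\end{proof}

\end{document}
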